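# Surrogate model of unlimited duration for hybrids of WaSABI-C inspirals and numerical relativity waveforms, with error bounds down to arbitrarily low total mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A surrogate of finite duration fills a detector's band only above some total mass. For `WaSABINRHybSur2dq15`, which combines self-force, post-Newtonian and numerical relativity information, that mass is $111.5\,M_\odot$ at 20 Hz. We construct an extension that has no lowest mass, needs no new simulations, and integrates no differential equation when evaluated. Under stated regularity conditions on the inspiral model, we prove that $O(\log^4(1/\epsilon))$ stored numbers reproduce the entire past inspiral of all five modes to tolerance $\epsilon$. This order is optimal for models of that regularity. On the original time interval, a small normalized error $\mathcal E$ becomes at most $\mathcal E+O(\mathcal E^2)$ as $\epsilon\to0$. The sky-averaged mismatch against the untruncated hybrid is at most $C[\epsilon^2+\mathcal E\,(M/M_{\max})^{7/3}]$ for every total mass $0<M\le M_{\max}$. We also give an alignment rule that attains the smallest possible worst-case amplification of phase errors. The results are analytical, and the model has not been implemented.

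## I. Introduction

Unequal-mass black hole binaries can remain in the band of a gravitational-wave (GW) detector for hundreds of cycles. GW190814, with a mass ratio near 9 and a total mass near $26\,M_\odot$, is an example [1]. Future detectors on the ground and in space will follow such systems for far longer [2].

No single method describes the whole signal. Numerical relativity (NR) supplies the last orbits and the merger. Post-Newtonian (PN) theory [3] applies at wide separations, and self-force (SF) theory at disparate masses. The `WaSABI-C` model [4, 5] merges the last two into one inspiral. Joining an inspiral to an NR waveform gives a hybrid, and interpolating hybrids over parameter space gives a surrogate [6, 7].

Iglesias and Shoemaker [8] trained `WaSABINRHybSur2dq15` on 65 hybrids of `WaSABI-C` and NR. They report 95th-percentile mismatches below $10^{-3}$ for total masses of 80–300 $M_\odot$. Their waveforms begin $30070\,M$ before the peak, which is too late for an event like GW190814. Table I lists the closest alternatives.

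| Model | Largest $q$ | Inspiral | Lowest mass at 20 Hz |
|---|---|---|---|
| `NRHybSur3dq8` [7] | 8 | PN, effective-one-body | $2.25\,M_\odot$ |
| `NRHybSur2dq15` [9] | 15 | PN, effective-one-body | $9.5\,M_\odot$ |
| `NRHJSur3dq8` [10] | 8 | PN, attached on evaluation | none |
| `WaSABINRHybSur2dq15` [8] | 15 | SF and PN | $111.5\,M_\odot$ |
| This work | 15 | SF and PN | none |

*Table I. Coverage of spin-aligned hybrid surrogates.*

Several of our ingredients have precedents. Prasad [10] attaches a PN inspiral to an NR surrogate at evaluation time. References [7, 9] subtract the leading PN phase before fitting, and Refs. [11–13] use frequency or an orbital angle in place of time. The sensitivity of hybrids to the matching window was studied numerically in Ref. [14]. On the mathematical side, holomorphic dependence on parameters is known to give rapidly convergent bases in a fixed function space [15]. That statement does not by itself control the limit of infinite duration, where the phase diverges and the strain is not square integrable. We know of no GW surrogate with a proved error bound that is uniform in duration and total mass.

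In this work, we construct such a surrogate. The main observation is that the largest phase error over all past times equals the largest error in the Legendre transform of the phase. The divergent part of this transform is known in closed form, and the rest can be interpolated. We then bound the cost of joining the resulting inspiral to an imperfect late-time model.

Section II describes the input data and our assumptions, and Sec. III defines the model. Section IV contains the error bounds, and Sec. V summarizes them and their limitations. We set $G=c=1$. The masses $m_1\ge m_2$ and the primary spin $\chi$ denote values at infinite separation. We write $M=m_1+m_2$, $q=m_1/m_2$, $X=m_1/M$ and $\nu=X(1-X)$, and measure time in units of $M$. Below, $C$ and $c$ denote positive constants whose values may change between occurrences.

## II. Creation of training set

A waveform $a(t)$ is the vector of its $(2,2)$, $(2,1)$, $(3,3)$, $(4,4)$ and $(5,5)$ modes, with $|a|^2=\sum|a_{\ell m}|^2$. The negative-$m$ modes follow from reflection symmetry. A shift $g=(\tau,\varphi)$ in time and orbital phase acts as

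$$(ga)_{\ell m}(t)=e^{-im\varphi}a_{\ell m}(t+\tau).$$

### A. Late-time data

We take a finite-duration surrogate $s$ as given on $I=[t_0,t_e]$. For the model of Ref. [8], $I=[-30070,115]$, $1.25\le q\le15$ and $|\chi|\le0.5$.

Fix $t_b\in(t_0,0)$, and let $W$ be the inspiral defined below. By a *hybrid* we mean a piecewise $C^1$ waveform $h$ that vanishes after $t_e$ and satisfies

$$h(t)=(g_*W)(t)\qquad\text{for all }t\le t_b \tag{1}$$

with some shift $g_*=(\tau_*,\varphi_*)$. The longest NR waveform in Ref. [8] starts at $t=-18125$. All 65 hybrids of that work, continued into the past, therefore satisfy Eq. (1) with $t_b=-18200$. Hybrids built from shorter simulations allow a later $t_b$.

Reference [8] labels each inspiral by its masses and spin at orbital frequency $8\times10^{-3}$. Horizon absorption makes these differ slightly from our asymptotic labels. The evolution equations supply the conversion, and we count any error in it as part of the error of $s$.

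### B. WaSABI-C model

Let $\psi$ be half the phase of the $(2,2)$ mode, and put $\Omega=\dot\psi=v^3$. Let $\lambda=(X,\chi)$ range over a compact rectangle $\mathcal D$. Let $z$ collect the changes in $\ln m_i$ and in the spins since infinite separation. With $v$ as the independent variable, the flux-balance equations of Refs. [4, 5] take the form

$$\frac{dz}{dv}=\mathcal G(v,z,\lambda),\qquad \frac{dt}{dv}=\frac{5\,\mathcal T(v,z,\lambda)}{32\nu v^9},\qquad W_{\ell m}=\nu v^2\mathcal H_{\ell m}(v,z,\lambda)\,e^{-im\psi}, \tag{2}$$

with $z\to0$ as $v\to0$. We stop at a fixed $v_1<1$ that lies above the velocity reached at $t_b$ and below the breakdown of the inspiral. We assume the following.

**(A1) Weak field.** The functions $\mathcal G,\mathcal T,\mathcal H$ are holomorphic for $v$ in a sector $0<|v|<v_0$, $|\arg v|<\theta_0$, for $z$ near zero, and for $\lambda$ in a complex neighborhood of $\mathcal D$. Uniformly on this set:

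- The mass components of $\mathcal G$ are $O(v^6)$, and its spin components are $O(v^3)$.
- $\mathcal T=\sum_{k=0}^5c_k(z,\lambda)v^k+O(|v|^{11/2})$. Here $c_1=0$, $c_0(0,\lambda)=1$, and $c_0$ does not depend on the spins.
- $\mathcal H=\mathcal H^0(z,\lambda)+O(v)$. At $z=0$ the only nonzero component of $\mathcal H^0$ is $\mathcal H^0_{22}=8\sqrt{\pi/5}$.

The coefficients $c_k$ and $\mathcal H^0$ are bounded and holomorphic.

**(A2) Strong field.** For $\lambda\in\mathcal D$ the solution is real and exists up to $v_1$. The functions in Eq. (2) are real analytic near it, with $\mathcal T>0$ and $\mathcal H_{22}>0$.

The orders in (A1) are the standard PN orders of absorption and radiation [3, 16]. The sector and the fractional exponent accommodate the logarithms that begin at $v^6\ln v$. Analyticity holds for nonsingular expressions built from powers, logarithms and polynomial interpolants of SF data.

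We have not checked the released `WaSABI-C` tables against these conditions. A table that is only piecewise smooth, or that does not reduce to its PN limit, would first have to be refitted. Its PN expansion plus $v^6$ times a polynomial, relative to the leading term, is a suitable form.

### C. Weak-field expansion

Let $T(v,\lambda)$ and $H(v,\lambda)$ denote $\mathcal T$ and $\mathcal H$ along the solution. Put $H^0=\mathcal H^0(0,\lambda)$ and $T_5=\sum_{k\le5}c_k(0,\lambda)v^k$. The known PN energy and fluxes [3, 16] give

$$\begin{aligned}
c_2&=\tfrac{743}{336}+\tfrac{11}{4}\nu,\\
c_3&=-4\pi+\left(\tfrac{113}{12}X^2+\tfrac{25}{4}\nu\right)\chi,\\
c_4&=\tfrac{3058673}{1016064}+\tfrac{5429}{1008}\nu+\tfrac{617}{144}\nu^2-\tfrac{81}{16}X^2\chi^2,\\
c_5&=-\left(\tfrac{7729}{672}-\tfrac{13}{8}\nu\right)\pi+X\chi\left[\tfrac{8349}{224}-\tfrac34\nu+X\left(\tfrac{319}{9}+\tfrac{17}{4}\nu\right)\right]+\tfrac14X^3\chi(1+3\chi^2).
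\end{aligned}$$

The last term is due to absorption. Define

$$y=\ln(v_1/v),\qquad \rho=(T-T_5)/v^5. \tag{3}$$

**Lemma 1.** *There are $\theta,B>0$ and a bounded complex neighborhood $\mathcal D'$ of $\mathcal D$ such that $\rho$ and $H$ are holomorphic on $\Sigma\times\mathcal D'$, where $\Sigma=\{y:\operatorname{dist}(y,[0,\infty))<\theta\}$, and*

$$|\rho|+|H-H^0|\le Be^{-\operatorname{Re}y/2}.$$

*For real arguments, $0<T_-\le T\le T_+$ with constants $T_\pm$, and $H_{22}$ is bounded away from zero.*

*Proof.* Consider the map $z\mapsto\int_0^v\mathcal G(u,z(u,\lambda),\lambda)\,du$, integrated along rays. Both $\mathcal G$ and, by Cauchy's estimate, $\partial_z\mathcal G$ are $O(v^3)$. On a short enough sector the map is therefore a contraction of a small ball of bounded holomorphic functions. Its fixed point has mass components $O(v^7)$ and spin components $O(v^4)$.

Because $c_1=0$ and $c_0$ is independent of spin, replacing $c_k(z,\lambda)$ by $c_k(0,\lambda)$ changes $\mathcal T$ by $O(v^6)$. Hence $\rho=O(|v|^{1/2})$ and $H-H^0=O(v)$ on this sector, which is a half-strip in $y$.

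The remaining interval of $v$ is compact. There (A2) and the analytic dependence of solutions on initial data and parameters give a bounded holomorphic extension. The real bounds follow from positivity, compactness and the uniform limits as $v\to0$. ∎

## III. Surrogate model

### A. Post-processing the training data

#### 1. Temporal and phase alignment

We align the inspirals by setting $t=\psi=0$ at $v=v_1$. Then

$$t(v)=-\frac5{32\nu}\int_v^{v_1}\frac{T(u)}{u^9}\,du,\qquad \psi(v)=-\frac5{32\nu}\int_v^{v_1}\frac{T(u)}{u^6}\,du. \tag{4}$$

Any $T$ bounded between positive constants defines in this way a phase $\psi(t)$ for all $t\le0$.

#### 2. Data decomposition

Our data pieces are $\rho$ and $H$, regarded as functions of $y$. To see why, consider the Legendre transform $\Psi(v)=v^3t(v)-\psi(v)$. It is familiar from the stationary-phase approximation [17], but the next statement is exact. Its first part is a standard property of convex conjugation [18].

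**Lemma 2.** *If $T=T_5+v^5\rho$ and $\hat T=T_5+v^5\hat\rho$ are bounded between positive constants, then*

$$\sup_{t\le0}|\hat\psi(t)-\psi(t)|=\sup_{0<v\le v_1}|\hat\Psi(v)-\Psi(v)|\le\frac5{32\nu}\int_0^\infty|\hat\rho-\rho|\,dy. \tag{5}$$

*Proof.* We have $\Psi'(v)=3v^2t(v)$ and $\dot\psi=v^3$, and $t(v)$ is increasing. Differentiation then shows that

$$\psi(t)=\max_{0<v\le v_1}[v^3t-\Psi(v)],\qquad \Psi(v)=\max_{t\le0}[v^3t-\psi(t)].$$

The maxima of two functions differ by no more than the supremum of their difference. Applying this to both formulas gives the equality. By Eq. (4),

$$\hat\Psi(v)-\Psi(v)=\frac5{32\nu}\int_v^{v_1}\left(1-\frac{v^3}{u^3}\right)(\hat\rho-\rho)\,\frac{du}{u},$$

which gives the inequality. ∎

The last formula also shows that an error in any coefficient of $T_5$ produces an unbounded phase error. We therefore keep all terms through 2.5PN order exact, whereas Refs. [7, 9] subtract only the leading one.

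### B. Constructing the surrogate

Choose an integer $n$. On $[0,n]\times\mathcal D$, interpolate $\rho$ and $H$ at tensor-product Chebyshev–Lobatto points, with degree $n^2$ in $y$ and degree $n$ in each parameter. For $y>n$, set $\hat\rho=0$ and $\hat H(y)=\hat H(n)$.

This takes $(n+1)^2$ inspirals. Since $\rho$ and $H_{22}$ are real, it stores

$$N=10(n^2+1)(n+1)^2 \tag{6}$$

real numbers. Substituting $\hat T=T_5+v^5\hat\rho$ in Eq. (4) gives integrals of powers of $v$ times polynomials in $\ln v$, which are elementary. Inverting the monotone function $\hat t(v)$ gives $\hat v(t)$, and we set $\hat W_{\ell m}=\nu\hat v^2\hat H_{\ell m}e^{-im\hat\psi}$.

Next choose $t_a\in(t_0,t_b)$ and a smooth function $0\le w\le1$ that vanishes for $t\le t_a$ and equals one for $t\ge t_b$. Our model is

$$s^+=(1-w)\,\hat g\hat W+w\,s, \tag{7}$$

set to zero after $t_e$. Define $\|a\|^2=\int_I|a|^2dt$ and $\|a\|_w^2=\int_I(1-w)|a|^2dt$, with the associated real inner products. We consider two rules for the shift $\hat g=(\hat\tau,\hat\varphi)$. Both are used in comparisons with NR [19, 20].

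- **Least squares.** Minimize $\|s-g\hat W\|_w$.
- **Two points.** Require $\hat\psi(t+\hat\tau)+\hat\varphi=\psi_s(t)$ at $t=t_0$ and $t=t_b$. Here $\psi_s$ is half the $(2,2)$ phase of $s$, on the branch fixed by its odd modes.

The second rule has at most one solution, because $\hat\psi(t_b+\tau)-\hat\psi(t_0+\tau)$ increases strictly with $\tau$. We take $v_1$ large enough for that solution to exist.

## IV. Error analysis

We say that $\hat W$ has *tolerance* $\epsilon$ if, for all $t\le0$,

$$|\hat\psi-\psi|\le\epsilon,\qquad|\hat W-W|\le\epsilon|W|,\qquad|\partial_t(\hat W-W)|\le\epsilon\,\Omega|W|, \tag{8}$$

the last wherever the derivative exists. Section IV B shows that every tolerance can be reached. We first examine the junction in Eq. (7).

### A. Hybridization errors

#### 1. Least-squares alignment

The time-domain error used in Ref. [8] is

$$\mathcal E=\frac{\|s-h\|^2}{2\|h\|^2},$$

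with $h$ in the frame in which the comparison is made. To separate the tolerance from the junction, let $\hat h$ equal $g_*\hat W$ for $t\le t_b$ and $h$ afterwards. Put

$$E=\frac{\|s-\hat h\|^2}{2\|h\|^2},\qquad E^+=\frac{\|s^+-\hat h\|^2}{2\|h\|^2},\qquad D=\frac{\|s-\hat g\hat W\|_w^2}{2\|h\|^2}.$$

By Eq. (8), replacing $\hat h$ with $h$ changes $\sqrt E$ and $\sqrt{E^+}$ by at most $\epsilon/\sqrt2$.

We minimize over a compact convex neighborhood $\Gamma$ of $g_*$ on which $g\mapsto gW$ and $g\mapsto g\hat W$ are smooth embeddings for $\|\cdot\|_w$. Small neighborhoods qualify. Indeed, time and phase shifts are independent when $\Omega$ is not constant, and for large $n$ the point $y=n$ precedes the window. Let $\kappa$ be the least constant such that

$$\operatorname{dist}(g'\hat W-g\hat W,\ \Pi_g)\le\tfrac12\kappa\|g'\hat W-g\hat W\|_w^2\qquad(g,g'\in\Gamma), \tag{9}$$

where $\Pi_g$ is the tangent plane at $g\hat W$. Taylor's theorem shows that $\kappa$ is finite. This measure of curvature is due to Federer [21]. Put $k=\sqrt2\,\kappa\|h\|$.

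**Theorem 1.** *If the minimizer $\hat g$ is interior to $\Gamma$ and $k^2E\le1/4$, then*

$$E^+\le E-D+2kE\sqrt D\le E\,(1+k^2E). \tag{10}$$

*In particular, $E^+<E$ whenever $D>4k^2E^2$. Moreover, $|\hat g-g_*|\le C(\sqrt{\mathcal E}+\epsilon)$.*

*Proof.* Put $e=s-\hat h$. For $t\le t_b$ write $e=b+p$, with $b=s-\hat g\hat W$ and $p=\hat g\hat W-g_*\hat W$.

Minimality gives $\|b\|_w\le\|e\|_w$, so $\kappa\|b\|_w=k\sqrt D\le1/2$. Stationarity makes $b$ orthogonal to $\Pi_{\hat g}$. Equation (9) then gives $2|\langle b,p\rangle_w|\le\kappa\|b\|_w\|p\|_w^2$, and so

$$\|e\|_w^2\ge\|b\|_w^2+(1-k\sqrt D)\|p\|_w^2.$$

In particular, $\|p\|_w^2\le2\|e\|^2$. Since $s^+-\hat h=(1-w)p+we$, convexity of $|\cdot|^2$ gives

$$\|s^+-\hat h\|^2\le\|e\|^2-\|e\|_w^2+\|p\|_w^2\le\|e\|^2-\|b\|_w^2+2k\sqrt D\,\|e\|^2.$$

This is the first inequality. Maximizing over $\sqrt D$ gives the second. Finally, the embedding property gives $|\hat g-g_*|\le C\|\hat gW-g_*W\|_w\le C(\|p\|_w+\epsilon)$. ∎

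The theorem places no condition on how $s$ was fitted. Each cross-validation error of Ref. [8] that meets its hypotheses thus yields an upper bound for the corresponding extended model. The gain $D$ can be computed without NR data, apart from its normalization.

A rough estimate, not used in any proof, indicates the size of $k$ for small $\Gamma$. Keep only the $(2,2)$ mode, neglect derivatives of its amplitude and frequency, and treat $\Omega$ as uniformly distributed over the window. Then $\kappa^2\|g_*W\|_w^2\approx\max\langle x^4\rangle/\langle x^2\rangle^2=9/4$, where $x$ ranges over affine functions of $\Omega$. For $t_a\approx t_b=-18200$, the Newtonian amplitude gives $\|g_*W\|_w^2/\|h\|^2\approx1-\sqrt{t_b/t_0}=0.22$. Thus $k^2\approx20$, and the last factor in Eq. (10) is about $1.02$ at $E=10^{-3}$.

#### 2. Two-point alignment

For either rule, write $\gamma=\hat g-g_*=(\delta\tau,\delta\varphi)$. The orbital phases of $\hat gW$ and $g_*W$ differ by exactly

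$$\Delta(t)=\delta\varphi+\delta\tau\,\bar\Omega(t),\qquad\bar\Omega(t)=\int_0^1\Omega(t+\tau_*+x\,\delta\tau)\,dx. \tag{11}$$

The function $\bar\Omega$ increases strictly from zero at $t=-\infty$. Denote its values at $t_0$ and $t_b$ by $\bar\Omega_0$ and $\bar\Omega_b$, and define

$$r=\bar\Omega_b/\bar\Omega_0,\qquad\Theta=\sup_{t\le t_b}|\Delta|=\max\{|\delta\varphi|,\ |\delta\varphi+\delta\tau\,\bar\Omega_b|\}.$$

As the errors vanish, $r$ tends to the ratio of the frequencies at the ends of the window.

**Theorem 2.** *Suppose $|\psi_s-\psi_h|\le\alpha$ on $I$ and $\alpha+2\epsilon<\pi/4$. The two-point rule gives $\Theta\le(\alpha+\epsilon)(r+1)/(r-1)$ and*

$$|\psi_{s^+}-\psi_h|\le\begin{cases}\alpha+2\epsilon,&t\in I,\\[2pt] \dfrac{r+1}{r-1}(\alpha+\epsilon)+\epsilon,&t<t_0.\end{cases} \tag{12}$$

*No extension that uses only $s$ and $W$ can guarantee a factor smaller than $(r+1)/(r-1)$ for all hybrids as $\alpha\to0$.*

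*Proof.* The rule and Eq. (8) give $|\Delta|\le\alpha+\epsilon$ at $t_0$ and $t_b$. Since $\Delta$ is affine in $\bar\Omega$,

$$\Delta=\frac{(\bar\Omega_b-\bar\Omega)\,\Delta(t_0)+(\bar\Omega-\bar\Omega_0)\,\Delta(t_b)}{\bar\Omega_b-\bar\Omega_0}. \tag{13}$$

The absolute values of the two weights sum to one on $[t_0,t_b]$. At earlier times they sum to at most $(r+1)/(r-1)$. Replacing $W$ with $\hat W$ adds at most $\epsilon$.

In the transition region, both $(2,2)$ modes in Eq. (7) lie in a sector of half-angle $2(\alpha+2\epsilon)<\pi/2$ about $h_{22}$. This sector is convex, so it contains their weighted mean. That proves Eq. (12).

For the last claim, choose two shifts whose phase difference is $2\alpha$ at $t_0$ and $-2\alpha$ at $t_b$. The monotonicity noted in Sec. III B makes this possible for small $\alpha$. Continue the two waveforms past $t_b$ with constant phase difference $-2\alpha$.

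A waveform $s$ with their mean phase is within $\alpha$ of both on $I$. By Eq. (13), their phase difference tends to $2\alpha(r+1)/(r-1)$ in the far past. Any extension of $s$ must miss one of them by at least half this amount. ∎

The Newtonian relation $r\approx(t_0/t_b)^{3/8}$ gives a factor of about 11 for $t_b=-18200$, and 2.8 for $t_b=-4000$. A conventional three-orbit window at the start of $s$ has $r-1\approx(576\pi/5)\nu v^5$, which gives a factor of about 120 at $q=15$.

### B. Surrogate errors

#### 1. Time-domain errors

**Theorem 3.** *Under (A1) and (A2), for all sufficiently large $n$ and all $\lambda\in\mathcal D$ with $\nu>0$, the inspiral $\hat W$ has tolerance*

$$\epsilon=C\nu^{-1}e^{-cn}.$$

*The constants do not depend on $n$, $\lambda$ or time. On the domain of Ref. [8], $N=O(\log^4(1/\epsilon))$ numbers and $O(\log^2(1/\epsilon))$ training inspirals suffice.*

*Proof.* The Bernstein ellipse of $[0,n]$ with parameter $e^{a/n}$ lies within distance $(n/2)\sinh(a/n)<a$ of that interval when $0<a\le1$. Choose $a<\min(1,\theta)$ so small that the product of the parameter ellipses with parameter $e^a$ lies in $\mathcal D'$.

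A function bounded by $B$ in an ellipse of parameter $R$ has $j$th Chebyshev coefficient at most $2BR^{-j}$ [22]. Applying this in each variable, the coefficients of $\rho$ and $H-H^0$ with indices $(j,j_1,j_2)$ are at most $8Be^{-a(j/n+j_1+j_2)}$.

Interpolation replaces each omitted Chebyshev polynomial with one of lower degree [22]. On $[0,n]$ the polynomial of degree $j$ is bounded by one, and its derivative by $2j^2/n$. The interpolation errors and their $y$ derivatives are therefore at most

$$C\sum_{j/n+j_1+j_2>n}(1+j^2)e^{-a(j/n+j_1+j_2)}\le Cn^3e^{-an/2}.$$

For $y>n$, Lemma 1 and Cauchy's estimate bound $\rho$, $H-H^0$ and $\partial_yH$ by $Ce^{-y/2}$. Thus, with $\eta=Ce^{-an/4}$, each of

$$\sup|\hat\rho-\rho|,\quad\int_0^\infty|\hat\rho-\rho|\,dy,\quad\sup|\hat H-H|,\quad\sup|\partial_y(\hat H-H)|$$

is at most $\eta$. For large $n$ we have $\hat T\ge T_-/2$, and Lemma 2 gives $|\hat\psi-\psi|\le5\eta/(32\nu)$.

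We next compare velocities at equal times. Equation (4) gives

$$\left|\frac{\hat t(v)}{t(v)}-1\right|\le\frac\eta{T_-},\qquad\left|\frac{d\ln|t|}{d\ln v}\right|\ge\frac{8T_-}{T_+}.$$

Hence $\hat t(\hat v)=t(v)$ implies $|\ln(\hat v/v)|\le C\eta$.

Finally, $\dot W_{\ell m}=\nu v^5K_{\ell m}e^{-im\psi}$, where

$$K_{\ell m}=-imH_{\ell m}+\frac{32\nu v^5}{5T}\,(2H_{\ell m}-\partial_yH_{\ell m}).$$

By Lemma 1, $H$ and $K$ are bounded and Lipschitz in $y$. They differ from their hatted versions by $O(\eta)$ at equal $v$. Combining these facts with the phase and velocity bounds, and with $|W|\ge c\nu v^2$, proves Eq. (8). The counts follow from Eq. (6). ∎

For an implemented model, Eq. (5) bounds the phase error directly, without knowledge of $c$ or $C$.

We now show that the fourth power is necessary. Fix $0<B_1<T_-$. Let $\mathcal K$ consist of the functions $T+v^5f$, where $f$ is holomorphic on $\Sigma\times\mathcal D'$, real for real arguments, and bounded by $B_1e^{-\operatorname{Re}y/2}$. These phase laws share the regularity of Lemma 1 and agree through 2.5PN order. The preceding proof applies uniformly to all of them.

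**Theorem 4.** *Suppose a method encodes each member of $\mathcal K$ in $N$ real numbers, continuously in the supremum norm. Suppose it recovers the phase from those numbers to within $\epsilon$ for all $t\le0$ and $\lambda\in\mathcal D$. Then $N\ge c\log^4(1/\epsilon)$ for small $\epsilon$.*

The recovery step may be nonlinear and is otherwise arbitrary. The proof is in Appendix A. The bound concerns the class $\mathcal K$, and a particular member may be cheaper to store.

#### 2. Frequency-domain mismatches

Let the noise spectrum $S_n(f)$ be continuous and positive on $[f_{\min},f_{\max}]$, with $f_{\min}>0$. Put $\sigma=2\pi Mf$ and $\sigma_0=2\pi Mf_{\min}$. Fix $M_{\max}$ such that $\sigma_0\le1$ for $M\le M_{\max}$. At 20 Hz this allows $300\,M_\odot$. Define

$$\tilde a(\sigma)=\int a(t)e^{i\sigma t}dt,\qquad\|a\|_M^2=\int_{f_{\min}\le|f|\le f_{\max}}|\tilde a(\sigma)|^2\,\frac{\min S_n}{S_n(|f|)}\,\frac{d\sigma}{2\pi}.$$

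Transforms of infinite waveforms are understood as distributions, and they are ordinary functions within the band. With $\|\cdot\|_2$ the $L^2$ norm on the whole line, Plancherel's theorem gives

$$\|a\|_M\le\|a\|_2,\qquad\|a\|_M\le\sigma_0^{-1}\|\dot a\|_2. \tag{14}$$

As in Ref. [8], we use one detector for each polarization, and optimize the mismatch $\mathcal M$ over time, orbital phase and polarization angle. Let $\overline{\mathcal M}$ be its average over directions, weighted by the squared signal-to-noise ratio of $h$. For any shift $g$,

$$\overline{\mathcal M}\le\frac{\|s^+-gh\|_M^2}{\|h\|_M^2}. \tag{15}$$

To see this, let $\vartheta$ be the angle between $g^{-1}s^+$ and $h$ as observed from one direction. A polarization rotation can reverse the sign of the template, so $\mathcal M\le1-|\cos\vartheta|\le\sin^2\vartheta$. The last quantity is at most the squared relative error in that direction. Orthonormality of the harmonics then gives Eq. (15).

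**Lemma 3.** *(i) Let $a$ be locally absolutely continuous and vanish for $t\ge t_b$. If $|a|\le A|t|^{-1/4}$ and $|\dot a|\le A|t|^{-5/8}$, then $\|a\|_M\le5A\sigma_0^{-2/3}$. (ii) Every hybrid satisfies $\|h\|_M\ge c\,\sigma_0^{-2/3}$ for $0<M\le M_{\max}$.*

Part (ii) is the familiar scaling of inspiral signal-to-noise ratio [17]. Appendix B proves both parts for the exact Fourier transform.

Let $V=(1-w)h$, and let $mV$ denote $V$ with each mode multiplied by its index $m$. Let $d_m(\sigma)$ be the distance from $\sigma$ to $[0,m\bar\Omega_b]$. The constant

$$\beta=\|\dot w\|_2\sup|W|+\Big(\sum_{\ell m}\int d_m^2\,|\tilde V_{\ell m}|^2\,\frac{d\sigma}{2\pi}\Big)^{1/2}$$

measures the effects of the taper and of spectral leakage. Its second term is at most $\|\dot V\|_2<\infty$. It depends on neither the mass nor the detector.

**Theorem 5.** *Let $\hat W$ have tolerance $\epsilon$, and let $\hat g\in\Gamma$. For all $0<M\le M_{\max}$,*

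$$\overline{\mathcal M}^{\,1/2}\le\frac{\|w(s-h)\|_M+\Theta\,\|mV\|_M+\beta\,|\delta\tau|}{\|h\|_M}+C\epsilon. \tag{16}$$

*Under the hypotheses of Theorem 1, we also have*

$$\overline{\mathcal M}\le C\left[\epsilon^2+\mathcal E\left(\frac M{M_{\max}}\right)^{7/3}\right]. \tag{17}$$

*The constants may depend on $h$, $W$, $w$, $\Gamma$, $S_n$ and $M_{\max}$, but not on $M$, $s$ or $\epsilon$.*

*Proof.* Put $U=g_*W$ and $a=(1-w)\hat g(\hat W-W)$. Then

$$s^+-h=w(s-h)+(1-w)(\gamma U-U)+a. \tag{18}$$

For $t\le t_b$, the velocity is bounded above and below by multiples of $|t|^{-1/8}$. Equation (8) and Lemma 3 therefore give $\|a\|_M\le C\epsilon\|h\|_M$.

The middle term of Eq. (18) equals

$$(\gamma V-V)+[w(t+\delta\tau)-w(t)]\,\gamma U.$$

The second part has $L^2$ norm at most $|\delta\tau|\,\|\dot w\|_2\sup|W|$. The first has Fourier transform $(e^{-i(m\,\delta\varphi+\sigma\,\delta\tau)}-1)\tilde V_{\ell m}$, and

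$$|e^{-i(m\,\delta\varphi+\sigma\,\delta\tau)}-1|\le|m\,\delta\varphi+\sigma\,\delta\tau|\le m\Theta+|\delta\tau|\,d_m(\sigma).$$

The triangle inequality and Eq. (15) now give Eq. (16).

For Eq. (17), we compare with $\gamma h$, whose inspiral is aligned with that of $s^+$. We have $s^+-\gamma h=a+e_L$, where

$$e_L=w(s-h)+(1-w)(\gamma U-U)+(h-\gamma h).$$

This function vanishes outside $[t_a-|\delta\tau|,\ t_e+|\delta\tau|]$. The waveforms $h$ and $U$ have bounded variation on bounded intervals. Theorem 1 thus bounds the $L^1$ norm of $e_L$ by $C(\sqrt{\mathcal E}+|\gamma|)\le C(\sqrt{\mathcal E}+\epsilon)$.

The same quantity bounds $|\tilde e_L|$ at every frequency. The band has measure at most $2Mf_{\max}$ in $d\sigma/2\pi$, so $\|e_L\|_M^2\le CM(\mathcal E+\epsilon^2)$. Dividing by $\|h\|_M^2\ge cM^{-4/3}$ and applying Eq. (15) completes the proof. ∎

The first term in Eq. (16) is the error of the original model with its beginning tapered. The next two depend on $s$ only through the two offsets $\delta\tau$ and $\delta\varphi$. A validation on the finite interval $I$ therefore bounds the mismatch at every mass. Equation (17) shows that the influence of the NR fit disappears as $M\to0$, leaving only the adjustable tolerance.

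### C. Extrapolating outside training region

Theorem 3 holds on any rectangle where (A1) and (A2) hold, including one that reaches $X=1$. On such a rectangle, mass ratios up to $q_{\max}$ need only $n=O(\log(q_{\max}/\epsilon))$. Adding the secondary spin as a third parameter raises the storage exponent from four to five, by the same proof.

These statements concern the inspiral alone. The complete waveform keeps the parameter domain of $s$. Theorems 1, 2 and 5 apply equally if $s$ is replaced by another aligned-spin model whose early part overlaps the inspiral in Eq. (1).

## V. Conclusions

We have constructed an extension of `WaSABINRHybSur2dq15` whose five modes reach arbitrarily low frequency, which removes the restriction $M\gtrsim111.5\,M_\odot$. Its inspiral has a phase error bounded over the entire past, at a storage cost of optimal order. Least-squares alignment does not increase the original time-domain error at leading order, and it gives a mismatch bound that is uniform in mass. Two-point alignment attains the best possible worst-case phase amplification. Finite-duration models [7–9] cannot cover this mass range. Relative to the PN extension of Ref. [10], our construction adds SF information, mass ratios up to 15, and proved error bounds.

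Three limitations remain. First, our errors are measured against hybrids, as in Ref. [8], so they exclude the error of `WaSABI-C` relative to general relativity. Second, the merger and ringdown are unchanged, and we do not claim to match the smaller high-mass mismatches reported in Ref. [10] for $q\le8$. Third, the constants in Theorems 3 and 5 have not been evaluated. In particular, we have not shown that the numerical threshold $10^{-3}$ holds at every intermediate mass. Evaluating Eq. (16) on the 65 existing hybrids would test this without further simulations.

## Appendix A: Proof of Theorem 4

We use the antipodal argument of DeVore, Howard and Micchelli [23]. Let $\mathcal P_n$ be the real space of trigonometric polynomials in $y$ with frequencies $j/n$, $|j|\le n^2$, whose coefficients have degree at most $n$ in each parameter. Its dimension is $(2n^2+1)(n+1)^2$. Write $\|p\|_\infty$ for the supremum on $\mathbb R\times\mathcal D$.

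For $p\in\mathcal P_n$, perturb the Legendre transform by

$$\delta\Psi_p=\nu^{-1}v\,(1-e^{-y})^2p.$$

This function and its first derivative vanish at $v_1$, so the alignment in Eq. (4) is preserved. From $t=\Psi'/(3v^2)$, the corresponding change in $T$ is $v^5f_p$, with

$$f_p=\tfrac{32}{15}\,\partial_y(\partial_y+3)\left[v(1-e^{-y})^2p\right].$$

Bernstein's growth inequalities bound a trigonometric polynomial of highest frequency $n$ by $e^{n|\operatorname{Im}y|}$ times its real supremum. On a bounded complex set, they bound a polynomial of degree $n$ by $C^n$ times its supremum on a fixed interval. Together with Cauchy's estimate, they give

$$|f_p|\le e^{C_1n}\|p\|_\infty\,e^{-\operatorname{Re}y/2}\qquad\text{on }\Sigma\times\mathcal D'.$$

The sphere $\|p\|_\infty=B_1e^{-C_1n}$ therefore maps into $\mathcal K$.

If $N<\dim\mathcal P_n$, the Borsuk–Ulam theorem gives a pair $\pm p$ on this sphere with the same encoding. Their phases differ by at most $2\epsilon$, so Lemma 2 gives $\sup|\delta\Psi_p|\le\epsilon$.

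On the other hand, $p$ has period $2\pi n$ and attains its norm for some $y\in[1,1+2\pi n]$. Hence

$$\sup|\delta\Psi_p|\ge c\,e^{-2\pi n}\|p\|_\infty\ge e^{-C_2n}.$$

Choosing the largest $n$ with $e^{-C_2n}>\epsilon$ forces $N\ge\dim\mathcal P_n\ge c\log^4(1/\epsilon)$. ∎

## Appendix B: Proof of Lemma 3

(i) Put $L=\sigma_0^{-8/3}$. Let $\zeta$ equal one for $t\le-2L$, vanish for $t\ge-L$, and be linear in between. Direct integration gives

$$\|(1-\zeta)a\|_2\le2AL^{1/4},\qquad\|\partial_t(\zeta a)\|_2\le A\,(2L^{-1/8}+L^{-3/4}).$$

Apply the first inequality of Eq. (14) to $(1-\zeta)a$, and the second to $\zeta a$. The sum is at most $A(4\sigma_0^{-2/3}+\sigma_0)\le5A\sigma_0^{-2/3}$.

(ii) Choose a smooth function $0\le u\le1$, supported in $(1,f_{\max}/f_{\min})$ and equal to one on a nondegenerate closed interval $J$. The Fourier multiplier $u(\sigma/\sigma_0)$ acts as

$$Ph_{22}(t)=\int Q(x)\,h_{22}(t-x/\sigma_0)\,dx,\qquad\int Q(x)e^{i\xi x}dx=u(\xi),$$

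where $Q$ decreases faster than any power.

Consider the times at which the frequency $\Omega$ of the hybrid satisfies $2\Omega/\sigma_0\in J$. For small $\sigma_0$, both $|t|$ and the length of this time interval are of order $\sigma_0^{-8/3}$. On it, $|h_{22}|^2$ is of order $\sigma_0^{4/3}$, while $\dot\Omega/\sigma_0^2$ and $\sigma_0^{-1}\partial_t\ln|h_{22}|$ are $O(\sigma_0^{5/3})$. For each fixed $x$ it follows that

$$\frac{h_{22}(t-x/\sigma_0)}{h_{22}(t)}-e^{2i\Omega(t)x/\sigma_0}\to0$$

uniformly on the interval as $\sigma_0\to0$.

The ratio is bounded when $|x|\le\sigma_0|t|/2$. Otherwise it is at most $C|t|^{1/4}\le C(1+|x|)$, because $h$ is bounded. Dominated convergence therefore gives $Ph_{22}/h_{22}\to1$ uniformly on the interval. Since the noise weight is bounded below on the band,

$$\|h\|_M^2\ge c\,\|Ph_{22}\|_2^2\ge c\,\sigma_0^{-4/3}$$

for small $M$.

On the remaining compact range of masses, $\|h\|_M$ is continuous. It is also positive. Indeed, $h$ vanishes after $t_e$, so $\tilde h_{22}$ is the boundary value of a nonzero function holomorphic in a half-plane, and it cannot vanish on an interval. Reducing $c$ covers this range. ∎
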